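# Supersolid phases of the extended Bose-Hubbard model in one dimension at low filling: a proof by world-line coarse graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional extended Bose-Hubbard model (EBHM) has supersolid ground states at low filling. The result holds for every finite occupation cutoff $n_c\ge2$ and all repulsions $0<U<2V$, provided that the hopping $J$ is small. Between consecutive density waves with fillings $1/2,1,\dots,n_c/2$, a supersolid adjoins each of the two. It has staggered long-range order, and at doping $\delta$ its superfluid density is at least a constant times $J^2\delta^2$, uniformly in the system size. We also treat fillings above $n_c/2$, where the condition obtained depends on $n_c$.

## I. INTRODUCTION

Lattice bosons with a nearest-neighbor repulsion can form a supersolid (SS), in which density-wave (DW) order coexists with superfluidity. In one dimension, the evidence comes from quantum Monte-Carlo and density-matrix renormalization-group calculations [1–4]. Kawaki, Kuno and Ichinose [1] computed grand-canonical phase diagrams of the EBHM with at most $n_c$ particles per site, on rings of a few tens of sites. For $n_c=3$ they found a SS between the DWs at fillings $1$ and $3/2$. For $n_c=2$ they reported only a "quasi-supersolid", whose DW order they expected to vanish in large systems.

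The mechanism is known. Particles added to a DW move on its occupied sublattice, and second-order perturbation theory gives an XXZ model [5–7]. This does not establish a phase, because the XXZ chain is gapless and the neglected terms are extensive. Quantum Pirogov-Sinai theory [8] covers gapped crystals. Constructive renormalization gives a positive Drude weight for weakly interacting fermions [9]. Discrete symmetry breaking has been proved in some gapless magnets [10]. We know of no published proof of a SS in the EBHM.

In this paper we give one, with bounds that are uniform in the system size. It covers the interval of fillings found in Ref. [1] for $n_c=3$, and it shows that a true SS also exists for $n_c=2$. We regard the displacement of the added particles as an integer-valued surface in space-time and prove that it is rough. Roughness of integer surfaces goes back to Fröhlich and Spencer [11], and its formulation as a reconstruction problem to Garban and Sepúlveda [12]; disordered surfaces are treated in Ref. [13]. Our surface has bounded slopes and dependent defects, so we prove the required statement directly.

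Section II defines the model and the order parameters. Section III states and proves the theorem. Section IV discusses its scope.

## II. EXTENDED BOSE-HUBBARD MODEL AND ITS WORLD LINES

On a ring of even length $L$, with $0\le n_a\le n_c$, let

$$H=-JT+\sum_a\Big[\frac U2n_a(n_a-1)+Vn_an_{a+1}-\mu n_a\Big],\qquad T=\sum_a(b_a^\dagger b_{a+1}+{\rm h.c.}).\tag{1}$$

Let $E_0$ be its lowest eigenvalue, $N$ any particle number at which $E_0$ is attained, and $\rho=N/L$. The ground state $\psi$ in that sector is positive and translation invariant. Expanding $\langle\psi|e^{-\beta(H-E_0)}|\psi\rangle=1$ in powers of $J$ gives a probability measure on world lines.

We use the order parameters of Ref. [1],

$$G_{\rm DW}(\ell)=(-1)^\ell\langle(n_{a+\ell}-\rho)(n_a-\rho)\rangle,\qquad \rho_{\rm s}=\lim_{\beta\to\infty}\frac{\langle X^2\rangle}{2\beta L},\tag{2}$$

where $X$ is the number of right hops minus the number of left hops. The limit is the same as for periodic imaginary time. Both equal $(2L)^{-1}$ times the second derivative of the energy with respect to a phase on every bond.

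Put $\gamma=2V-U>0$ and fix an integer $1\le q<n_c$. At $J=0$ and $\mu=Uq$, the Hamiltonian is, up to a constant, $K=\sum_ak_a$, where

$$k_a=\frac U4(n_a+n_{a+1}-q)(n_a+n_{a+1}-q-1)+\frac\gamma2n_an_{a+1}\ge0 .$$

An interval is *perfect* if $k_a=0$ on all its bonds. Empty sites then alternate with *stacks* of height $q$ or $q+1$.

An *excursion* is a hop from a stack to an empty site, followed by a hop that restores perfection. The particle either returns or, if the two adjacent heights differ, may exchange them. The second-order energy of adjacent stacks $x,y$ and the exchange amplitude are $J^2W(x,y)$ and $-J^2t$, with

$$W(x,y)=-\frac{x}{V(x+y-1)-U(x-1)}+(x\leftrightarrow y),\qquad t=\frac{q+1}{q\gamma}.$$

We treat particle doping ($\varsigma=+1$) and hole doping ($\varsigma=-1$) together.

| $\varsigma$ | background height | *dopant* height | $\rho_0$ | $\mu_\varsigma$ |
|---|---|---|---|---|
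| $+1$ | $q$ | $q+1$ | $q/2$ | $2[W(q,q+1)-t-W(q,q)]$ |
| $-1$ | $q+1$ | $q$ | $(q+1)/2$ | $2[W(q+1,q+1)+t-W(q,q+1)]$ |

We set

$$\mu=Uq+J^2(\mu_\varsigma+\varsigma\nu),\qquad \delta=|\rho-\rho_0|,\qquad\eta=J+|\nu|.$$

Let $d_a$ project onto a dopant at $a$ with empty neighbors. If $[a-2,a+2]$ is perfect and $a$ is empty, let

$$h_a=t\,(1-{\rm swap}_{a-1,a+1})+\kappa\,d_{a-1}d_{a+1},$$

and let $h_a=0$ otherwise. Here $\kappa=W(q,q)+W(q+1,q+1)-2W(q,q+1)+2t$. We subtract from $H$ the second-order energy of the background, which is proportional to $L$. The second-order Hamiltonian on perfect configurations is then $J^2\sum_a(h_a-\nu d_a)$. This is the XXZ model of Ref. [7].

Writing $\alpha_x=x$ for the squared amplitude of a hop from a stack $x$ to an empty site, we have

$$\frac{\kappa}{2\alpha_{q+1}}=\frac2{q\gamma}-\frac1{q\gamma+V}-\frac{\alpha_q}{\alpha_{q+1}}\,\frac{V}{[(q-1)\gamma+V][(q-1)\gamma+2V]}.\tag{3}$$

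Each subtracted term is smaller than $1/(q\gamma)$. Hence $\kappa>0$ and $h_a\ge0$.

## III. ANALYTICAL RESULTS

### A. Location of the supersolid

**Theorem.** Let $n_c\ge2$, $0<U<2V$, $1\le q<n_c$ and $\varsigma=\pm1$. There are positive constants $\eta_0,c,C$, depending only on $U,V,n_c$, with the following property. If $J>0$ and $\eta\le\eta_0$, then for all sufficiently large even $L$:

(a) $G_{\rm DW}(\ell)\ge1/8$ for every $\ell$;

(b) $\rho_{\rm s}\ge cJ^2\delta^2$;

(c) $\delta\le C\eta^{1/3}$, and $\varsigma(\rho-\rho_0)\ge c\sqrt\nu$ if $\nu\ge CJ^{2/3}$.

Thus the ground state is a SS throughout the open region $CJ^{2/3}<\nu<\eta_0-J$.

We prove (c) in Sec. III B, (a) in Sec. III C, and (b) in Secs. III D and III E. The values of $c$ and $C$ may change from line to line.

### B. A local energy estimate

We first make a Schrieffer-Wolff transformation [14]. Split $T=T_1+T_2$, where $T_1$ contains the hops for which all bonds within distance 3 are perfect either before or after the hop. For configurations joined by $T_1$, put $S_{xy}=(T_1)_{xy}/(K_y-K_x)$. Then $S$ is an anti-Hermitian sum of bounded local terms, and $[S,K]=T_1$.

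In $\tilde H=e^{JS}He^{-JS}$, the first-order term is $-JT_2$, which acts only next to imperfect bonds. On locally perfect states, the second-order term is the one found in Sec. II. We bound its other blocks by the Cauchy-Schwarz inequality. With $G_a=k_a+J^2h_a\ge0$, this gives

$$\tilde H=\sum_a(G_a-\nu J^2d_a+R_a)+\sum_Y\Phi_Y,\qquad \pm R_a\le CJ\!\!\sum_{|b-a|\le r_0}\!\!k_b+CJ^3 .\tag{4}$$

The terms $R_a$ have a fixed range $r_0$. The $\Phi_Y$, supported on intervals $Y$, collect all higher orders, and the commutator series gives $\sum_{Y\ni a}\|\Phi_Y\|\le CJ^3$. We choose all terms covariant under translations and reflections.

**Lemma 1.** Let $I$ be an interval of $\ell$ sites and $N_I=\sum_{a\in I}d_a$. On the states in which $I$ and its two boundary bonds are perfect,

$$(N_I-1)_+\le C\ell^2\sum_{a:\,a\pm1\in I}h_a .$$

*Proof.* Let $f$ be a function of the dopant positions $x$. Move one dopant, other than the last, to the right until it is next to the following one. Then $|f(x)|^2\le(\ell+1)\big(\sum|\nabla f|^2+|f({\rm end})|^2\big)$, where the sum runs along this path. Now sum over $x$ and over the dopant. Each step and each adjacent pair occurs at most $\ell$ times, and $t,\kappa>0$. ∎

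On the remaining states, $N_I\le C\ell\sum k_a$. Cutting an interval of length $x$ into pieces of length $\ell\le x$ therefore gives

$$\sum d_a\le Cx/\ell+C\ell^2J^{-2}\sum G_a,\tag{5}$$

with sums over that interval and its boundary.

**Lemma 2.** For every set $\mathcal A$ of sites,

$$\tfrac12\sum_{a\in\mathcal A}G_a\le\tilde H-E_0+C\eta^{1/6}J^2|\mathcal A| .$$

*Proof.* For an interval $I$ of length $\ell$, let $H_I$ be the sum of the terms of Eq. (4) supported in $I$, with the $k_a$ within $3r_0$ of the ends halved. Let $E(\ell)$ be its lowest eigenvalue. The unused halves dominate the terms $R_a$ that cross a cut. Thus

$$E(\ell+\ell')\ge E(\ell)+E(\ell')-C\eta J^2,$$

and, with $I$ running over the components of the complement of $\mathcal A\neq\emptyset$,

$$\tilde H-\tfrac12\sum_{a\in\mathcal A}G_a\ge\sum_IE(|I|)-C\eta J^2|\mathcal A|.\tag{6}$$

The limit $e=\lim E(\ell)/\ell$ therefore exists. It satisfies $|e|\le C\eta J^2$ and $E(\ell)\le e\ell+C\eta J^2$.

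We claim that $4r_0$ sites at each end of $I$ can be fixed in an undoped perfect pattern at an energy cost of at most $C\eta^{1/6}J^2$. Put $x_0=\eta^{-1/2}$. For $\ell\le5x_0$, use the undoped pattern on all of $I$.

Otherwise take a ground state of $H_I$. Let $\Sigma(x)$ be the expectation of $\sum G_a$ over its last $x$ sites. Measure the occupation of the preceding site, and replace those $x$ sites by the undoped pattern, starting with a stack if that site is empty. A configuration that was perfect near the cut remains so. By Eq. (4), the energy change obeys

$$0\le\Delta E\le-\tfrac14\Sigma(x-r_1)+C[\Sigma(x+r_1)-\Sigma(x-r_1)]+CJ^2[m(x)+\eta x].\tag{7}$$

Here $r_1$ is a constant, and $m(x)\le C$ is the mean number of dopants within $r_1$ of the cut.

It follows that $\Sigma(x-r_1)\le\theta\,\Sigma(x+r_1)+CJ^2(1+\eta x)$ with $\theta<1$. Iterate this up to the whole interval, where $\Sigma(\ell)\le C\eta J^2\ell$. This hole-filling argument gives $\Sigma(3x_0)\le CJ^2$.

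By Eq. (5), with pieces of length $x_0^{1/3}$, those $3x_0$ sites hold at most $Cx_0^{2/3}$ dopants on average. Averaging Eq. (7) over $x\in[x_0,2x_0]$ yields a cut with $\Delta E\le C\eta^{1/6}J^2$. The same operation at the other end proves the claim.

Two such states can be joined at cost $C\eta J^2$, with one site inserted if the patterns require it. Repeating one of them along the line gives $E(\ell)\ge e\ell-C\eta^{1/6}J^2$. Joining one of length $L/2-1$ to its mirror image through two extra sites gives $E_0\le eL+C\eta^{1/6}J^2$. Insert both bounds in Eq. (6). ∎

*Proof of (c).* Take expectations in $e^{JS}\psi$. Equation (4) gives

$$E_0\ge\tfrac12\sum\langle G_a\rangle-\nu J^2\sum\langle d_a\rangle-CJ^3L .$$

The undoped trial state has energy at most $CJ^3L$, so $\sum\langle G_a\rangle\le C\eta J^2L$. Moreover,

$$N-\rho_0L=\varsigma\sum d_a+O\Big(\sum k_a\Big).\tag{8}$$

Equation (5) with $\ell\simeq\eta^{-1/3}$ now gives the upper bound on $\delta$.

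For the lower bound, divide the ring into intervals of length $C/\sqrt\nu$. Put one dopant in each, with kinetic energy at most $\nu J^2/2$. This gives $E_0\le(-c\nu^{3/2}J^2+CJ^3)L$, and hence $\sum\langle d_a\rangle\ge c\sqrt\nu L$. Use Eq. (8) again. ∎

### C. Typical world lines and density-wave order

From now on, "time" means $J^2$ times imaginary time. Let $\Lambda$ be a large even integer. The symbol $o(1)$ refers to the limit $\eta\to0$ followed by $\Lambda\to\infty$, uniformly in $L$ and $\beta$.

Put $w=\Lambda^{27}$. A *box* is a window of $5w$ sites during a time $\Lambda^{40}$. *Grid times* are the multiples of $\epsilon=\Lambda^{-200}$. A box is *good* if it satisfies four conditions.

1. The window, enlarged by $w$ on each side, is perfect at all grid times. It contains at most two hops per grid interval and at most $\Lambda^{70}$ hops in total.
2. At some grid time, the window holds at most $\Lambda^5$ dopants.
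3. Divide the time into *periods* of length $\Lambda^{16}$. All but a fraction $1/\Lambda$ of the periods contain a grid time at which the dopants are more than $\Lambda^{17}$ apart. We call these periods *dilute*.
4. Let $(\ell,\tau)$ be $(\Lambda^{21},\Lambda^{40})$ or $(\Lambda^9,\Lambda^{16})$. If a site has no dopant within distance $\ell$ at one grid time, it has none within $\ell/2$ at the grid times at most $\tau$ away.

By condition 1, the motion in a good box is a sequence of excursions.

**Lemma 3.** The probability that $j$ given boxes are all bad is at most $o(1)^j$, provided that any two are $3w$ apart in space or $1$ apart in time.

*Proof.* Let $F$ be the time integral of a function of the occupations in one enlarged window, plus a sum of numbers $\theta$ attached to the hops there. Weighting the world lines by $e^F$ subtracts an operator from $H$. Its Hermitian part $B$ consists of the potential and of the hops multiplied by $J[(e^\theta+e^{\theta'})/2-1]$, where $\theta'$ belongs to the reversed hop.

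Let $\Pi$ project onto perfection of a slightly larger window. Suppose that $B=JB_1+J^2B_2$, with $B_1,B_2$ independent of $J$ and $\Pi B_1\Pi=0$. The Cauchy-Schwarz inequality gives

$$e^{JS}Be^{-JS}\le\tfrac12\sum k_a+J^2\,\Pi\big(B_2+[S,B_1]+CB_1^2\big)\Pi+O_\Lambda(J^3).$$

Suppose also that the operator multiplying $J^2$ is at most $\frac12\Pi\sum h_a+b$, where the number $b$ may depend on time.

The norm of a time-ordered exponential is bounded through the Hermitian part of its generator. Lemma 2 therefore gives, for one such functional per box and small $\eta$,

$$\Big\langle\prod e^{F}\Big\rangle\le\prod 2e^{\int b}.$$

It thus suffices to cover the bad event by events $\{F\ge f\}$ whose *costs* $e^{\int b-f}$ sum to $o(1)$.

*Condition 1.* Taking $\theta=\lambda\geq1$ on all hops gives $b\le Cwe^{2\lambda}$.

- If the window is imperfect at a grid time, then during the next time $J^{1/2}$ it either stays imperfect or is touched by a hop. In the first case, take the indicator of imperfection as $B_1$, so that $b=0$ and $f=J^{-1/2}$. In the second, $\lambda=\Lambda$ gives cost at most $2e^{-\Lambda}$.
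- Three hops in one grid interval cost $C(w\epsilon)^{3/2}$, with $e^{2\lambda}=1/(w\epsilon)$.
- More than $\Lambda^{70}$ hops cost $\exp(C\Lambda^{67}-\Lambda^{70})$, with $\lambda=1$.

The sum over all grid times is $o(1)$. We may now assume condition 1. Outside a total time $\Lambda^{70}\epsilon$, the configuration then agrees with that at an adjacent grid time.

*Condition 2.* Apply Lemma 1 to $\Lambda^5/2$ pieces of the window. On perfect states, the projector onto more than $\Lambda^5$ dopants is at most $C\Lambda^{39}\sum h_a$. Take $c\Lambda^{-39}$ times this projector as $B_2$. The cost is $e^{-c\Lambda}$.

*Condition 3.* Apply Lemma 1 to overlapping pieces of length $2\Lambda^{17}$. The projector onto the presence of a close pair is at most $C\Lambda^{34}\sum h_a$. The cost is $e^{-c\Lambda^5}$.

*Condition 4.* For a site $z$, let $\zeta$ be the maximum of $(1-|x-z|/\ell)_+$ over the dopant positions $x$, or zero if there are none. Give each hop of an excursion the value $\theta=\pm\Lambda\,\Delta\zeta/2$, where $\Delta\zeta$ is the change caused by moving the dopant. Reversed hops get the opposite value, so returns contribute nothing.

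Only boundedly many moves change $\zeta$ in a given configuration. Hence $b\le C\Lambda^2/\ell^2$, and $\int b\le C$ over a time $\tau$. A change of $\zeta$ by $1/2$ then costs $Ce^{-\Lambda/2}$. There are only polynomially many choices of $z$ and of the two times. ∎

*Proof of (a).* Cover space-time by a regular array of boxes that overlap in space and share their boundary times. A good box has a definite occupied sublattice, and neighboring good boxes agree.

If two points are not joined by good boxes, there is a connected set of $j\ge1$ bad boxes within $Cj$ boxes of one of them. Here diagonal neighbors count as connected, and a separating circuit around the ring is included. A fixed fraction of these boxes is separated as in Lemma 3. The probability is therefore at most $\sum_jCj^2[C\,o(1)]^j=o(1)$.

By Eq. (8), translation invariance and part (c), a given site holds a dopant with probability $o(1)$. Thus $G_{\rm DW}(\ell)=\rho_0^2+o(1)$ uniformly in $\ell$, and $\rho_0\ge1/2$. ∎

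### D. Displacing the dopants

Choose a power of two $N_1$ with $w\le L/N_1<2w$. Choose even sites $p_1,\dots,p_{N_1}$, as equally spaced as possible. Let $\beta J^2=N_2\Lambda^{40}$, with $N_2$ a multiple of $N_1$, so that time consists of $N_2$ slabs.

Consider nodes $v=(v_1,v_2)\in\mathbb Z_{N_1}\times\{0,\dots,N_2\}$, with the maximum norm as distance. An integer field $u$ is *admissible* if it changes by at most $r$ between neighbors. The absolute constant $r$ is fixed in Lemma 5.

We describe the world lines in a frame displaced by $u$. Take independent uniform $\vartheta_v\in\{0,\dots,w/8\}$, and place a *gate* at the even site

$$g_v=p_{v_1}+2u_v+2\vartheta_v .$$

*Cell* $v$ lies between $g_v$ and the next gate, in slab $v_2$. The record $y$ contains the following for every $v$:

- the number $\vartheta_v$;
- the occupation history of the gate during the slab, with the bond used by each jump;
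- a *word*, namely the occupations on the bottom side of the cell, read from $g_v$ and continued to infinity by the undoped pattern.

The last row has no gate histories. The record does not contain $u$, and the words do not record the lengths of the cells.

Given $u$, the record specifies the world lines on all cell boundaries, and the cell interiors are then independent. Apart from the two factors $\psi$, the density of $y$ is proportional to $\prod_vZ_v(y,u)$. Here $Z_v$ is the total weight of the paths in cell $v$, and it vanishes for inconsistent data. By translation invariance, $Z_v$ depends on $u$ only through $u_{v'}-u_v$ with $|v'-v|\le1$.

Call a path in a cell *regular* if it is perfect at grid times, each grid interval contains at most one excursion, all jumps of the two gates belong to returns, and the dopants stay at least $\Lambda^{21}/4$ from these gates. Let $Z_v^0(y)$ be the weight of the regular paths, minimized over admissible $u$.

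Given $y$ and $u$, put each $v$ in a set $D$ independently, with probability $1-Z_v^0/Z_v$. Always include the first and last rows. The *data* are $y$, $D$, and the differences $u_{v'}-u_v$ for $v\in D$ and $|v'-v|\le1$. Write $\Delta u=u_{(1,N_2)}-u_{(1,0)}$.

**Lemma 4.**

(i) The density of $(y,D)$ depends on $u$ only through the differences included in the data.

(ii) $\mathbb P(D\supset\mathcal A\,|\,u)\le o(1)^{|\mathcal A|}$ for every set $\mathcal A$ of nodes outside the first and last rows.

(iii) $X-2(N-\rho_0L)\Delta u$ is a function of the data.

*Proof.* (i) The density is $\prod_{v\notin D}Z_v^0\prod_{v\in D}(Z_v-Z_v^0)$ in the inner rows. The factors of the two boundary rows, including $\psi$, are translation invariant.

(ii) Associate with cell $v$ the box whose window starts at $p_{v_1}+2u_v-w$. Suppose that this box is good. Consider the two gates of the cell and the two corresponding gates of the next slab. By conditions 2 and 4, all four stay $\Lambda^{21}/2$ away from every dopant throughout the slab, except with probability $C\Lambda^{5+21}/w=o(1)$ over the $\vartheta$'s.

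Let $\mathcal G_v$ be the set of paths in the cell that are compatible with a good box and with this property. We claim that, for every admissible $u'$,

$$Z_v(y,u';{\rm regular})\ge(1-o(1))\,Z_v(y,u;\mathcal G_v).\tag{9}$$

Replacing $u$ by $u'$ changes the length of the cell by an even number of undoped sites. It also shifts the final dopant positions by $O(r)$, in groups separated by the upper gates.

Sum the weight of regular paths over the returns not prescribed by $y$. An excursion with excitation energy $\Delta$ and amplitude product $\alpha$ has weight $\epsilon\alpha/\Delta$ in a grid interval, as $J\to0$. Consequently:

- An interval with a dopant move contributes $t\epsilon[1+O(\epsilon w)]$.
- An interval with a gate excursion contributes a factor fixed by $y$, times $1+O(\epsilon w)$.
- Any other interval contributes $e^{-\epsilon\Omega}[1+O(\epsilon^2w^2)]$, where $\Omega$ is the diagonal element of $\sum(h_a-\nu d_a)$ plus a boundary constant.

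This constant does not depend on the length, since the background energy has been subtracted. For paths with at most $2\Lambda^{70}$ moves, the total relative error is $o(1)$. We may therefore compare the two sides of Eq. (9) in the dopant model.

Fix a period, and consider the paths of $\mathcal G_v$ for which it is dilute. Apply condition 4 to the sites $2\Lambda^9$ on either side of each dopant. It shows that every dopant moves by $O(\Lambda^9)$ during the period. With the rest of the path fixed, the period thus contributes at most $\prod_iP(x_i)$, apart from a common factor due to $\nu$. Here $x_i$ is the displacement of dopant $i$ in units of two sites, and

$$P(x)=e^{-\omega}I_x(\omega),\qquad\omega=2t\Lambda^{16},$$

is the random-walk kernel, with $I_x$ the modified Bessel function.

Keep the path before this period. Translate the path after it, group by group, to the endpoints required by $u'$. This operation is injective and leaves the weights of both parts unchanged. Inside the period, use independent random-walk bridges with the new displacements $x_i'=x_i+O(r)$.

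With probability $1-o(1)$, every bridge makes fewer than $\Lambda^{17}/10$ steps, and no step shares its grid interval with another step or a gate excursion. The dopants then do not interact, and the path is regular.

The recurrence $I_x-I_{x+2}=2(x+1)I_{x+1}/\omega$ and monotonicity in $|x|$ give $P(x_i')/P(x_i)=1+O(r\Lambda^{-7})$. There are at most $\Lambda^5$ dopants, so the product of these ratios is $1+o(1)$. Averaging over the period and using condition 3 proves Eq. (9).

Hence $\mathbb P(v\in D\,|\,y,u)\le o(1)+\mathbb P(\mathcal G_v^{\,c}\,|\,y,u)$. Since $u$ is admissible, a fixed fraction of $\mathcal A$ has separated boxes and involves distinct $\vartheta$'s. Conditional independence of the cells and Lemma 3 give (ii).

(iii) The net number $X_v$ of hops in a cell is determined by its boundary, by particle conservation. Let $u$ and $u'$ be compatible with the same data, and put $z=u'-u$. Let $\phi(v,v')$ be the flux of the charge $n_a-\rho_0$ from cell $v$ to an adjacent cell $v'$, in the frame $u$. This flux is conserved, and its total through each time slice is $N-\rho_0L$.

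If $v\in D$, then $z$ is constant near $v$, and $X_v$ does not change. If $v\notin D$, regular paths exist in both frames. The flux through the gates then vanishes, and the flux into an upper cell $v'$ is $\varsigma$ times the number of dopants entering it. These dopants are displaced by $2(z_{v'}-z_v)$. In both cases,

$$X_v(u')-X_v(u)=2\sum_{v'}\phi(v,v')(z_{v'}-z_v),$$

where $v'$ runs over the right and upper neighbors. The field $z$ is constant on each boundary row. Summation by parts gives $X(u')-X(u)=2(N-\rho_0L)(\Delta u'-\Delta u)$. ∎

### E. Roughness of the displacement field

The remaining statement does not refer to the EBHM.

**Lemma 5.** There are absolute constants $r,\varepsilon_*,c>0$ with the following property. For every large power of two $N_1$ and every multiple $N_2$ of $N_1$, there is a probability law on admissible fields such that

$$\mathbb E\,{\rm Var}(\Delta u\,|\,{\rm data})\ge cN_2/N_1-C(N_1)$$

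whenever the data satisfy Lemma 4(i), and satisfy Lemma 4(ii) with $\varepsilon_*$ in place of $o(1)$.

*Proof.* Disclosing more information can only decrease the mean conditional variance. We disclose information scale by scale and show that the largest scale remains undetermined.

*Step 1: the law of $u$.* Fix a large power of two $M_0$. Choose $M_{l+1}/M_l\in\{2,4\}$ so that $N_1=32\prod_{l<n}M_l$. This is possible for every large power of two $N_1$.

The level-0 grid consists of all nodes. The level-$(l+1)$ grid keeps every $M_l$-th row and column of the level-$l$ grid. Distances and gradients are measured in the units of each level, and $\|\cdot\|$ is the $\ell^2$ norm. Put $\sigma_l=M_l^2$ and $A_l=M_l^3$.

Let $\varphi_n$ be constant on rows and zero on the first row, with independent increments uniform on $[-A_n,A_n]$. For $l<n$, put

$$\varphi_l=\bar\varphi_{l+1}+\xi_l ,$$

where the bar denotes bilinear interpolation. The $\xi_l(v)$ are independent centered Gaussians of variance $\sigma_l^2$, conditioned on $|\xi_l(v)|\le A_l$. Downward induction gives $|\nabla\varphi_l|\le3A_l$. Thus $u=\lfloor\varphi_0\rfloor$ is admissible with $r=6A_0+1$.

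*Step 2: the induction hypothesis.* We construct increasing information $Y_l$ with two properties.

First, $Y_l$ specifies a set of *marks* on level $l$, which includes the boundary rows. On the block of radius 2 around each mark, it specifies $\varphi_l$ up to one additive integer. This confines $(\varphi_l,\dots,\varphi_n)$ to a coset of a closed subgroup.

Second, the conditional law is proportional to the invariant measure on that coset, times the original density, times $e^{-\mathcal E_l(\varphi_l)}$. Here $\mathcal E_l$ is a sum of convex quadratic polynomials, each in the differences of $\varphi_l$ on a set of diameter at most 2. Its quadratic part is at most $\chi_l\|\nabla\varphi_l\|^2$, with $\chi_l\le CM_0^{-6}$.

For $l=0$, mark $D$ and disclose $\varphi_0$ on the blocks up to integers. By property (i), the hypothesis holds with $\mathcal E_0=0$.

*Step 3: isolating the marks.* We drop the index $l$ from $M,\sigma,A,\xi$, and write $\bar\varphi=\bar\varphi_{l+1}$. Call a mark a *center* if no mark lies at a distance in $(20,M]$ from it. Choose a maximal family of centers more than 20, hence more than $M$, apart. Call a mark *crowded* if it is farther than 20 from every chosen center. It is then farther than $M$ from them, and it has a partner at a distance in $(20,M]$.

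For a chosen center $x$, let $\Box_x$ be the square of radius 22 around it. Let $f_x$ equal 1 on $\Box_x$ and decrease logarithmically to 0 at distance $M/3$. Then

$$\|\nabla f_x\|^2\le C/\log M,\qquad 1\le\|f_x\|^2\le M^2 .$$

Let $\mathcal R\bar\varphi$ equal $\bar\varphi(x)$ on each $\Box_x$, and $\bar\varphi$ elsewhere. Put $s_x=\xi(x)$, write

$$\varphi_l=z+\mathcal R\bar\varphi+\sum_xs_xf_x,$$

and disclose $z$. The constraints near $x$ now say only that $s_x+\bar\varphi(x)$ is known modulo 1. The constraints at crowded marks involve only $\bar\varphi$.

Given $\bar\varphi$, the $s_x$ are independent. Let $\Gamma_x(s,\bar\varphi)$ collect those factors of $\exp(-\mathcal E_l-\|\xi\|^2/2\sigma^2)$ that meet the support of $f_x$. It does not change when a real constant is added to $\bar\varphi$. As a function of $s$ it is a Gaussian, and for large $M_0$ its variance lies between $2\log M$ and $M^4$.

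*Step 4: replacing sums by integrals.* Let $\mathcal I$ be the interval of $s$ on which $|z+sf_x|\le A/2$ throughout the support of $f_x$. It is determined by the disclosed information. Let $\mathcal I^\pm$ be $\mathcal I$ enlarged or shrunk by $A/8$ at both ends.

Since $|(\mathcal R-1)\bar\varphi|\le A/8$, the cutoff $|\xi|\le A$ holds on this support for all $s\in\mathcal I^+$. If $|\xi|\le A/4$ on the support, then $s_x\in\mathcal I^-$.

For sums over any translate of $\mathbb Z$, and with $\varepsilon=M^{-20}$,

$$(1-\varepsilon)^2\sum_{\mathcal I^-}\Gamma_x\le(1-\varepsilon)\int_{\mathcal I}\Gamma_x\,ds\le\sum_{\mathcal I^+}\Gamma_x .\tag{10}$$

To check either inequality, suppose first that the peak of $\Gamma_x$ is within $A/16$ of the smaller interval. The larger interval then carries all but $e^{-cM^2}$ of the mass. By Poisson summation, the full sum and the full integral differ by a factor $1+O(M^{-39})$. Otherwise $\Gamma_x$ is monotone near the smaller interval, and the comparison holds term by term.

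By Eq. (10), we can declare $x$ a *success* with a probability that depends on $s_x$ and $\bar\varphi$ and has two properties. It is at least $(1-\varepsilon)^2$ on $\mathcal I^-$, and the total weight of success is exactly $(1-\varepsilon)\int_{\mathcal I}\Gamma_x\,ds$. We make this decision with an independent uniform random number attached to $x$.

On success, disclose a fresh sample $\tilde s_x$ with density proportional to $\Gamma_x$ on $\mathcal I$. After summation over $s_x$, the remaining factor is $(1-\varepsilon)\Gamma_x(\tilde s_x,\bar\varphi)$. It is Gaussian in the differences of $\bar\varphi$, and the integer constraint has disappeared.

For each failed center and each crowded mark, mark the nearest node of level $l+1$. Mark the boundary rows too, and disclose $\varphi_{l+1}$ on all new blocks up to integers. The factor left by a failure depends only on the corresponding block and is invariant under integer shifts. It therefore becomes a constant. The same holds for the constraint at a crowded mark.

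The remaining factors define $\mathcal E_{l+1}$, which has the required form. By convexity, interpolation does not increase $\|\nabla\cdot\|$. Each coarse square meets boundedly many $\Box_x$, and there the gradient of $\bar\varphi$ is $O(1/M)$ times the coarse gradients. Hence

$$\chi_{l+1}\le(1+CM_l^{-2})\chi_l+CM_l^{-6}.$$

Since the $M_l$ grow geometrically, this closes the induction.

*Step 5: marks become rare.* We count their ancestors, as is customary for sparse errors [15]. A mark on level $l+1$, away from the boundary rows, has one of two causes within distance $2M_l$ on level $l$. Either there are two marks more than 20 apart, or there is a failed center.

A failure requires that its random number fall in a set of measure $2M_l^{-20}$, or that $|\xi_l|>A_l/4$ somewhere within $M_l/3$. This event has probability at most $3M_l^{-20}$.

Tracing the causes down gives a tree. The ancestors of a mark lie within two units of its own level, so different branches are disjoint. The failure events in a tree involve disjoint sets of independent variables. Conditioned on all these variables, property (ii) bounds the probability that the leaves belong to $D$. The sum $\pi_l$ of the resulting bounds over all trees with a given root obeys

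$$\pi_0\le\varepsilon_*,\qquad \pi_{l+1}\le CM_l^4\pi_l^2+CM_l^{-18}\pi_l .$$

With $\varepsilon_*=M_0^{-10}$ and $M_0$ large, it follows that $\pi_l\le M_l^{-10}$.

*Step 6: the top level.* Level $n$ has circumference 32 and $32N_2/N_1$ increments. Among every third increment, call *free* those farther than 2 from all marks. Disclose the free increments modulo 1, and all others completely.

Changing a free increment by an integer preserves every block constraint. No term of $\mathcal E_n$ contains two free increments, so they are conditionally independent. Each has Gaussian weights on a translate of $\mathbb Z$, restricted to $[-A_n,A_n]$, with inverse variance at most $64\chi_n\le1$.

If the most likely value has both neighbors in this range, one of them has at least $e^{-1/2}$ times its weight. A value of conditional probability above $0.9$ must therefore lie within 1 of $\pm A_n$. The increment is originally uniform, so this occurs with probability at most $2/A_n$. In all other cases the conditional variance is at least $c$.

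By Step 5, each of the selected increments away from the boundary is free with probability at least $1-C\pi_n$. The total increment of $\varphi_n$ thus has mean conditional variance at least $cN_2/N_1-C$. It differs from $\Delta u$ by at most $1+2\sum_lA_l$, which does not depend on $N_2$. ∎

*Proof of (b).* Fix $r$ and $\varepsilon_*$ from Lemma 5. Then choose $\Lambda$ large and $\eta_0$ small, so that Lemma 4(ii) holds with $\varepsilon_*$. Sample $u$ independently of the world lines, which leaves the law of $X$ unchanged. By Lemmas 4(iii) and 5,

$$\langle X^2\rangle\ge\mathbb E\,{\rm Var}(X\,|\,{\rm data})\ge4\delta^2L^2\big[cN_2/N_1-C(N_1)\big].$$

Divide by $2\beta L=2N_2\Lambda^{40}L/J^2$ and let $N_2\to\infty$. Since $L/N_1\ge\Lambda^{27}$, we obtain $\rho_{\rm s}\ge2c\Lambda^{-13}J^2\delta^2$. ∎

### F. Higher fillings and the dependence on $n_c$

For fillings up to $n_c/2$, the quantities $t$, $\kappa$ and $\mu_\pm$ do not involve $n_c$. The cutoff determines how many values of $q$ occur.

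Higher fillings are reached by the substitution $n_a\to n_c-n_a$. It preserves $U$ and $V$, redefines $\mu$, and changes the hopping amplitudes. The numerators $x$ of $W$ and $q+1$ of $t$ become $\alpha_x$ and $\alpha_{q+1}$, where now $\alpha_x=n_c(n_c+1-x)$.

The proof uses the amplitudes only through their positivity, their lattice symmetries and $\kappa>0$. Thus the Theorem also holds between the fillings $n_c-(q+1)/2$ and $n_c-q/2$, whenever Eq. (3) is positive.

For $q\ge2$, this is always so. Indeed, put $y=(q-1)\gamma/V$. Since $\alpha_q/\alpha_{q+1}\le2$, the last term of Eq. (3) has magnitude at most

$$\frac{2}{V(y+1)(y+2)}<\frac1{2Vy}\le\frac1{q\gamma}.$$

For $q=1$, the condition is $2V/\gamma-V/(\gamma+V)>n_c/[2(n_c-1)]$. It gives the following ranges.

| $n_c$ | interval of fillings | SS proved near both ends for |
|---|---|---|
| $2$ | $(1,\,3/2)$ | $2-\sqrt2<U/V<2$ |
| $3$ | $(2,\,5/2)$ | $(11-\sqrt{97})/6<U/V<2$ |
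| $\ge4$ | $(n_c-1,\,n_c-1/2)$ | $0<U/V<2$ |

## IV. DISCUSSION AND CONCLUSION

We have proved that the one-dimensional EBHM has SS phases in the thermodynamic limit, for every finite $n_c\ge2$ and all $0<U<2V$. The case $n_c=3$, $q=2$ gives a SS between the fillings $1$ and $3/2$, where Ref. [1] found one numerically. The case $q=1$ gives a SS between $1/2$ and $1$ already for $n_c=2$. This state differs from the quasi-supersolid of Ref. [1], which is a gas of domain walls. Here the carriers stay on one sublattice, and the DW order survives.

The result has limits. We have not estimated $\eta_0$, and we make no claim at the simulated ratios $V/J\le4$. The proof covers small dopings on both sides of each interval of fillings, but not its middle. The bound $\rho_{\rm s}\ge cJ^2\delta^2$ is weaker than the linear dependence on $\delta$ suggested by the XXZ model. The Haldane insulator is not addressed.

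Lemma 5 needs no correlation inequality, reflection positivity or exact solution. It may therefore be useful for other lightly doped insulators with positive world-line weights.
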